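\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\git}{/\!\!/}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

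\title[Cohen--Macaulay modules of covariants]{Cohen--Macaulay modules of covariants\\ and the maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

If a reductive group $G$ acts linearly on a polynomial ring $R$, then the ring of invariants is Cohen--Macaulay \cite{HR}. The other isotypic components of $R$, the {\em modules of covariants,} frequently are not. The problem of deciding which of them are Cohen--Macaulay goes back to \cite{Sta79}. We give an explicit necessary and sufficient condition, for every connected $G$ and every representation whose irreducible summands have multiplicities above a simple bound. It is derived from a formula, valid for every $G$-algebra, that computes the local cohomology of $G$-invariants in terms of a maximal torus.

For tori the answer is known \cite{Sta82, VdB93}. For general groups a sufficient condition was conjectured in \cite{Sta79}, and its main case was proved in \cite{VdB91}; this is an ingredient of the noncommutative crepant resolutions of \cite{SVdB}. See \cite{Bri93, VdB94} for results in the converse direction, and \cite{RWW} for the complete answer for copies of the standard representation of $SL_k$. The closest earlier work is \cite{VdB99}. Under a technical condition, which holds for many large representations, it describes the local cohomology through the composition factors of certain $D$-modules. Our formula (\ref{main.pf}.3) overlaps with that description. What we add in this setting is an effective range and an expression without signs, from which one can read off exactly when the groups vanish. For small multiplicities we do not obtain a classification, only sufficient conditions. These, however, apply to singular $G$-varieties as well.

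The ground field is $\CC$. Throughout, $G$ is a connected reductive group with maximal torus $T$, Weyl group $W$ and positive roots $\Phi^+$. Set $\nu:=|\Phi^+|$ and $\fa:=\Hom({\mathbb G}_m,T)\otimes{\mathbb R}$. The sum of a subset $S\subset\Phi^+$ is denoted by $\sigma_S$, and $2\rho:=\sigma_{\Phi^+}$. For a rational $G$-module $M$ we write $M_\mu$ for its weight spaces and $M(V):=\Hom_G(V,M)$. The irreducible module with highest weight $\lambda$ is $V_\lambda$. We abbreviate Cohen--Macaulay as CM; the zero module counts as CM.

\begin{defn}\label{ess.defn}
Let $U$ be a finite dimensional $G$-module and $\xi\in\fa$. Write $U=U_+\oplus U_-$, where $U_+=U_+(\xi)$ is the sum of the weight spaces on which $\xi>0$, and $U_-$ is the sum of those on which $\xi\leq 0$. The stabilizers of $U_+$ and of $U_-$ are opposite parabolic subgroups. (They contain opposite Borel subgroups, and a reductive group containing $T$ that preserves one summand preserves the other.) Let $L$ be their intersection and $\fu,\fu^-$ the nilradicals of their Lie algebras. Set
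$$
\Omega_\xi:=\bigl\{\eta\in\fa:\ U_+(\eta)\supsetneq U_+(\xi)\bigr\}.
$$
We call $\xi$ {\it essential} if $\xi\neq 0$ and the reduced homology $\tilde H_*(\Omega_\xi,\CC)$ is nonzero. By convention $\tilde H_{-1}(\emptyset,\CC)=\CC$.

All these data depend only on the subspace $U_+$, for which there are finitely many possibilities.
\end{defn}

\begin{thm}\label{main.thm}
Let $U$ be a $G$-module whose weights do not lie in a closed half space. Assume that every irreducible summand $U'$ of $U$ has multiplicity at least $\dim G+\dim U'$. Set $R:=\sym U$ and let $V$ be an irreducible $G$-module. The following are equivalent.
\begin{enumerate}
\item The $R^G$-module $R(V)$ is not CM.
\item For some essential $\xi$, the irreducible $L$-module
$V^{\fu}\otimes\det\fu\otimes\det U_-$ occurs in $\sym(U_+\oplus U_-^*)$.
\end{enumerate}
\end{thm}

The proof also determines the Hilbert series of every local cohomology module of $R(V)$, hence its depth. The assumption on the weights is harmless (\ref{appl}.4), but some bound on the multiplicities is needed (\ref{appl}.3).

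\medskip

The next result makes no assumption on the action or on the singularities.

\begin{thm}\label{torus.thm}
Let $R$ be a finitely generated $G$-algebra, $I\subset R$ a $G$-stable ideal and $M$ a $G$-equivariant $R$-module. Fix $i$ and a dominant weight $\lambda$. Assume that
$$
H^j_{I^T}\bigl(M_{\lambda+\sigma_S}\bigr)=0
\quad\mbox{whenever $S\subset\Phi^+$ and $i\leq j\leq i+2\nu-|S|$.}
$$
Then $H^i_{I^G}\bigl(M(V_\lambda)\bigr)=0$.
\end{thm}

A point is {\it stable} if its orbit is closed and its stabilizer is finite. If an affine variety $X$ has a stable point, then $\dim X\git H=\dim X-\dim H$ for every reductive subgroup $H\subset G$. Thus, if $R=\sym U$ has a stable point and the finitely many $R^T$-modules $R_{\lambda+\sigma_S}$ are CM, then $R(V_\lambda)$ is CM.

Theorem \ref{torus.thm} also yields a criterion of Kawamata--Viehweg type for sheaves of higher rank; for divisorial sheaves see \cite[Thm.2]{Kol}. Our terminology for pairs is that of \cite{KM}.

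\begin{thm}\label{klt.thm}
Let $X=\spec R$ be a normal $G$-variety with a stable point and $\lambda$ a dominant weight. Assume that there are $m>0$, a nonzero $s\in R_{-m(\lambda+2\rho)}$ and a klt pair $(X,\Delta)$ such that $\frac1m\ddiv s\leq\Delta$. Then $R(V_\lambda)$ is CM.
\end{thm}

If $X$ is a vector space and $s$ is a monomial, this is the criterion of \cite{VdB91}.

\begin{say}[Examples and consequences]\label{appl}{\ }

(\ref{appl}.1) Let $G=SL_k$ and $U=(\CC^k)^{\oplus n}$. If $\xi\neq0$ is positive on $a$ of the $k$ weights, then $\Omega_\xi$ has the homotopy type of a sphere of dimension $k-a-2$, so $\xi$ is essential. For dominant $\xi$, condition (\ref{main.thm}.2) becomes $\lambda_a-\lambda_{a+1}+k-n\geq 0$. So, for $n\geq k^2+k-1$,
$$
R(V_\lambda)\mbox{ is CM}\quad\Leftrightarrow\quad
\lambda_a-\lambda_{a+1}<n-k\ \mbox{ for every $a$.}
$$
By \cite[Thm.4.6]{RWW} this holds for every $n>k$.

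Theorem \ref{torus.thm} is sharp in these examples. Indeed, $R_\mu$ is a Segre product, and by the K\"unneth formula it is CM as soon as $|\mu_a-\mu_{a+1}|<n$ for every $a$. The weights $\lambda+\sigma_S$ satisfy this whenever $\lambda$ satisfies the displayed inequalities.

(\ref{appl}.2) Consider the covariants of $n\geq 18$ ternary cubics, so $G=SL_3$ and $U=(\sym^3\CC^3)^{\oplus n}$. Only $\lambda$ in the root lattice matter; we normalize by $\lambda_1+\lambda_2+\lambda_3=0$. The weights of $U$ are $0$, the roots $\alpha_{ij}$ and the $3e_i$. For a dominant $\xi\neq0$, the set of weights of $U_+$ is one of
$$
\begin{array}{ll}
F_1=\{3e_1,\alpha_{12},\alpha_{13}\}, & F_2=F_1\cup\{\alpha_{23}\},\\[.5ex]
F_3=F_2\cup\{3e_2\}, & F_4=F_3\setminus\{\alpha_{12}\}.
\end{array}
$$
The set $\Omega_\xi$ has two components for $F_1$ and $F_4$, is contractible for $F_2$, and is empty for $F_3$. For $F_1$ and $F_4$, the algebra $\sym(U_+\oplus U_-^*)$ contains exactly those irreducible $L$-modules with weights in the root lattice on which $\xi\geq 0$. The condition for $F_3$ implies the one for $F_4$. Therefore
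$$
R(V_\lambda)\mbox{ is CM}\quad\Leftrightarrow\quad
\lambda_1\leq 4n-3\ \mbox{ and }\ -\lambda_3\leq 4n-3.
$$
The criterion of \cite{VdB91} requires in addition that $\lambda_1-\lambda_3\leq 7n-5$.

(\ref{appl}.3) In (\ref{appl}.1) take $k=2$, $n\geq 3$ and $V=\sym^{n-2}\CC^2$. Then $R(V)$ is not CM, although $R_\mu$ is CM for every weight $\mu$ of $V$. So the shifts $\sigma_S$ cannot be omitted in (\ref{torus.thm}). The product $s$ of the $n$ variables of negative weight has weight $-(\lambda+2\rho)$, and $(X,\ddiv s)$ is dlt. So klt cannot be replaced by dlt in (\ref{klt.thm}).

For one copy of the adjoint representation of $SL_2$ we have $\dim R^G=1$. Thus every $R(V)$ is CM, yet (\ref{main.thm}.2) holds for every $V$ of odd dimension.

(\ref{appl}.4) Let $U$ be arbitrary. Take $\zeta\in\fa$ in the relative interior of the cone dual to the weights. After averaging over $W$ it is central, so $U=U^\zeta\oplus U''$ as $G$-modules, with $\zeta>0$ on $U''$. Let $E\subset\sym U''$ be the finite dimensional subspace on which $\zeta$ has the same eigenvalue as on $V$. Then $R(V)=(\sym U^\zeta)(V\otimes E^*)$. For the image of $G$ in $GL(U^\zeta)$, the weights of $U^\zeta$ do not lie in a closed half space. So the first assumption in (\ref{main.thm}) can always be arranged.

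(\ref{appl}.5) If $R$ and $M$ are graded and $I=R_{>0}$, then (\ref{torus.thm}) holds in each degree separately. This gives a global statement. If the sheaves defined by the $M_{\lambda+\sigma_S}$ on $\operatorname{Proj}R^T$ have no higher cohomology, then neither does the sheaf defined by $M(V_\lambda)$ on $\operatorname{Proj}R^G$.
\end{say}

The three theorems rest on a cohomological form of the Molien--Weyl formula, which was applied to Hilbert series in \cite{Sta79}. For Chow rings and singular cohomology, quotients by $G$ and by $T$ are compared through $W$-anti-invariants in \cite{ES, Bri91, Mar}.

\begin{say}[Passing to the maximal torus]\label{method}
For a $(\fg,T)$-module $E$, let
$$
C^\bullet(E):=\Hom_T\bigl(\wedge^\bullet(\fg/\ft),E\bigr)
$$
be the relative Chevalley--Eilenberg complex. It lives in degrees $[0,2\nu]$, its terms are exact in $E$, and $C^\bullet(V^*\otimes E)$ computes $\ext^*_{\fg,T}(V,E)$. If $E$ is a $(\fg,N(T))$-module, then $W$ acts on $C^\bullet(E)$. A superscript $\sgn$ denotes the part on which $W$ acts by the sign character. If $E$ is a complex, then we take the total complex.

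For a finite set $f=\{f_a\}\subset R$, let $\check C(f):=\bigotimes_a(R\to R_{f_a})$ be the \v Cech complex, with its augmentation $\check C(f)\to R$. If the $f_a$ are weight vectors that $N(T)$ permutes up to scalars, then this is a complex of $(\fg,N(T))$-modules, with $\fg$ acting by derivations.

We repeatedly use the following standard fact.

(\ref{method}.1) A bounded complex $A$ of flat modules over a Noetherian ring $R$ is exact if its geometric fibers are. It then stays exact after tensoring with any module.

Indeed, otherwise choose an ideal $J$ that is maximal such that $A/JA$ is not exact. Then $J$ is prime, and every element of $R\setminus J$ acts bijectively on the cohomology of $A/JA$. So this cohomology equals that of the fiber at $J$, a contradiction.
\end{say}

\begin{prop}\label{weyl.prop}
Let $R,I,M$ be as in (\ref{torus.thm}) and let $f$ be a finite, $W$-stable set of generators of $I^T$. Then there are natural isomorphisms
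$$
H^i_{I^G}\bigl(M^G\bigr)\cong
H^{i+2\nu}\Bigl(C^\bullet\bigl(\check C(f)\otimes_RM\bigr)\Bigr)^{\sgn}.
$$
\end{prop}

This is proved in (\ref{weyl.pf}). We begin with its most direct application.

\begin{say}[Proof of Theorem \ref{torus.thm}]{\ }

Set $E^j:=H^j\bigl(\check C(f)\otimes M\bigr)$. It is a $(\fg,N(T))$-module with weight spaces $E^j_\mu=H^j_{I^T}(M_\mu)$. By (\ref{weyl.prop}), applied to $V_\lambda^*\otimes M$, it suffices to show that
$$
\ext^q_{\fg,T}(V_\lambda,E^j)=0\quad\mbox{if $q+j=i+2\nu$ and $0\leq q\leq 2\nu$.}
$$
By \cite{BGG}, $V_\lambda$ has a resolution whose $\ell$th term is the sum of the Verma modules with highest weights $w(\lambda+\rho)-\rho$, for $w$ of length $\ell$. By Shapiro's lemma, $\ext^a_{\fg,T}$ from the Verma module with highest weight $\mu$ to $E^j$ is a subquotient of $\bigoplus_{|S'|=a}E^j_{\mu+\sigma_{S'}}$. So it is enough to check that $E^j$ has no weight
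$$
w(\lambda+\rho)+\sigma_{S'}-\rho\quad\mbox{with}\quad\ell(w)+|S'|=q.
$$
Here $\sigma_{S'}-\rho$ is half the sum of $\Psi:=S'\cup-(\Phi^+\setminus S')$. Set $S:=\Phi^+\cap w^{-1}\Psi$. Then the above weight is $w(\lambda+\sigma_S)$, and
$$
|S|=|w\Phi^+\cap\Psi|\leq|S'|+\ell(w)=q.
$$
Hence $i\leq j\leq i+2\nu-|S|$, and so $E^j_{w(\lambda+\sigma_S)}\cong E^j_{\lambda+\sigma_S}=0$. \qed
\end{say}

For a polynomial ring, the right hand side of (\ref{weyl.prop}) can be broken into pieces indexed by linear subspaces. If $G=T$, this is the computation of \cite{Sta82, VdB93}.

\begin{say}[Proof of Theorem \ref{main.thm}]\label{main.pf}{\ }

Take $I=R_{>0}$ and set $\fm:=I^G$. Let $\Sigma$ be the simplicial complex of those sets of weights of $U$ that lie in an open half space; we include $\emptyset$. For a geometric point $x$ of $\spec R$, let $F(x)$ be the set of weights $\mu$ such that some element of $U_\mu$ is nonzero at $x$. Then $I^T$ vanishes at $x$ iff $F(x)\in\Sigma$.

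Choose a finite spanning set of weight vectors of $U$ that $N(T)$ permutes up to scalars. For $F\in\Sigma$, let $\check C_F$ be the \v Cech complex on those of them whose weight is not in $F$. If their span has dimension $c_F$, then $\check C_F$ has a single cohomology module $D_F$, in degree $c_F$. There are projections $\check C_F\to\check C_{F'}$ for $F\subset F'$. Form the homotopy colimit
$$
{\mathcal K}:=\bigoplus_{F_0\subsetneq\cdots\subsetneq F_k}\check C_{F_0}[k],
$$
with its augmentation to $R$. The fiber of $\check C_F$ at $x$ is the residue field if $F(x)\subset F$, and is exact otherwise. So the fiber of ${\mathcal K}$ computes the homology of the poset $\{F\in\Sigma: F\supset F(x)\}$. This poset has a least element if $F(x)\in\Sigma$, and is empty otherwise. By (\ref{method}.1), the augmentations give quasi-isomorphisms of complexes of $(\fg,N(T))$-modules
$$
{\mathcal K}\longleftarrow{\mathcal K}\otimes\check C(f)\longrightarrow\check C(f).
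$$
Thus (\ref{weyl.prop}) becomes
$$
H^i_{\fm}\bigl(R(V)\bigr)\cong H^{i+2\nu}({\mathcal C})^{\sgn},
\quad\mbox{where}\quad{\mathcal C}:=C^\bullet(V^*\otimes{\mathcal K}).
\eqno{(\ref{main.pf}.1)}
$$

Filter ${\mathcal C}$ by the cardinality of $F_0$. The associated graded complex is $\bigoplus_F{\mathcal C}_F$, where ${\mathcal C}_F$ involves the chains that start at $F$. These chains are the simplices of the barycentric subdivision of the link of $F$. So the cohomology of ${\mathcal C}_F$ is the sum of the spaces
$$
\ext^q_{\fg,T}(V,D_F)\otimes\tilde H_{k-1}(\operatorname{link}F),
\quad\mbox{placed in degree } c_F+q-k.
\eqno{(\ref{main.pf}.2)}
$$
The link of $F$ is the nerve of the convex open sets $\{\eta\in\fa:\eta>0\mbox{ on }F\cup\{\mu\}\}$, for $\mu\notin F$. If $F$ is the set of weights of some $U_+(\xi)$, then their union is $\Omega_\xi$. Otherwise their union is the nonempty convex set $\{\eta:\eta>0\mbox{ on }F\}$, and ${\mathcal C}_F$ is exact. In particular, only $0\leq k\leq\dim T$ contribute, and the cohomology of ${\mathcal C}_F$ lies in degrees $[c_F-\dim T,\ c_F+2\nu]$.

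If $F'\supsetneq F$, then $c_{F'}<c_F-\dim G$ by the assumption on the multiplicities. So the cohomology of ${\mathcal C}_{F'}$ lies in lower degrees than that of ${\mathcal C}_F$. Hence every cohomology class of ${\mathcal C}_F$ lifts to a cocycle of the subcomplex of ${\mathcal C}$ given by the chains with $F_0\supset F$. That is, the spectral sequence of the filtration degenerates.

If $F$ comes from $\xi$, then its stabilizer in $W$ is the Weyl group $W_L$ of $L$. The Ext groups in (\ref{main.pf}.2) are computed in (\ref{ext.lem}), in terms of a complete intersection quotient $Q_\xi$ of $\sym(U_+\oplus U_-^*)$. We obtain an isomorphism of graded vector spaces
$$
H^i_{\fm}\bigl(R(V)\bigr)\cong\bigoplus_{\xi}
\Hom_L\bigl(V\otimes\det\fu\otimes\det U_-,\,Q_\xi\bigr)\otimes B^i_\xi.
\eqno{(\ref{main.pf}.3)}
$$
The sum has one term for each $W$-orbit of subspaces $U_+(\xi)$, and
$$
B^i_\xi:=\bigoplus\bigl(\tilde H_{k-1}(\Omega_\xi)\otimes H^b(L/T)\bigr)^{\sgn},
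\quad\mbox{over }\ \dim U_-+\dim\fu+b-k=i+2\nu,
$$
where $\sgn$ now refers to $W_L$. As $H^*(L/T)$ is the regular representation of $W_L$, we have $\sum_i\dim B^i_\xi=\dim\tilde H_*(\Omega_\xi)$.

For a nontrivial one parameter subgroup of $T$, the points of $\spec R$ that have a limit form a subspace of codimension $>\dim G$. There are finitely many such subspaces, so stable points exist by the Hilbert--Mumford criterion. Since $R(V)$ is torsion free over $R^G$, it is CM iff $H^i_{\fm}\bigl(R(V)\bigr)=0$ for $i<\dim U-\dim G$. By the above bounds on the degrees, $\xi=0$ contributes to (\ref{main.pf}.3) only for $i\geq\dim U-\dim G$, while $\xi\neq0$ contributes only for $i\leq\dim U_-<\dim U-\dim G$.

Therefore $R(V)$ is not CM iff, for some essential $\xi$ and some irreducible $L$-submodule $V'\subset V$, the module $V'\otimes\det\fu\otimes\det U_-$ occurs in $Q_\xi$. By (\ref{quadrics}), the constituents of $Q_\xi$, of $\sym(U_+\oplus U_-^*)$ and of the tensor algebra of $U_+\oplus U_-^*$ are the same. Furthermore, $V^{\fu}$ occurs in some $\fu^{\otimes j}\otimes V'$, and $\fu$ embeds in $U_+\otimes U_-^*$. So if some $V'$ has this property, then so does $V^{\fu}$. \qed
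\end{say}

\begin{say}[Proof of Theorem \ref{klt.thm}]\label{klt.pf}{\ }

Set $V:=V_\lambda$. Every weight $\mu$ of $V\otimes\wedge^\bullet(\fg/\ft)$ is a rational convex combination $\sum_w c_w\,w(\lambda+2\rho)$. Lift each $w$ to $\dot w\in N(T)$ and let $m'$ be a common denominator of the $c_w$. The function $\prod(\dot ws)^{m'c_w}$ has weight $-mm'\mu$, and the pair $\bigl(X,\sum c_w\dot w\Delta\bigr)$ is klt. Thus (\ref{klt.torus.lem}) gives the following.

(\ref{klt.pf}.1) For every subtorus $T'\subset T$ and every $T'$-weight $\mu$ of $V\otimes\wedge^\bullet(\fg/\ft')$, the $T'$-weight space $R_\mu$ has depth $\geq\dim X-\dim T'$ at every closed point of $X\git T'$.

Let $z\in X\git G$ be a closed point, $x$ a point of the closed orbit over $z$, and $H$ its stabilizer. We choose $x$ such that $T':=(H\cap T)^\circ$ is a maximal torus of $H$. Embed $X$ in a $G$-module, and let $N$ be an $H$-stable complement to $\fg x$ in this module. By the slice theorem \cite{Lun}, there is an $H$-invariant function $\varphi$, nonzero at $x$, such that $Y:=X_\varphi\cap(x+N)$ has the following properties. The map $Y\git H\to X\git G$ is \'etale, and its base change to $X$ is $G\times^HY\to X$. So $R(V)$ pulls back to $\Hom_H(V,\OO(Y))$, which is a direct summand of $\Hom_{H^\circ}(V,\OO(Y))$.

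The subscheme $Y\subset X_\varphi$ has codimension $\dim G/H$, and its equations span a copy of $(\fg/\fh)^*$. Since $X$ is CM \cite[5.22]{KM}, the Koszul complex $\wedge^\bullet(\fg/\fh)^*\otimes R_\varphi$ is a resolution of $\OO(Y)$. Let $\mu$ be a $T'$-weight of $V\otimes\wedge^\bullet(\fh/\ft')$. The part of weight $\mu$ of the resolution consists of localizations of the modules in (\ref{klt.pf}.1). Hence $\OO(Y)_\mu$ has depth $\geq\dim X-\dim T'-\dim G/H$ at the image of $x$.

Now apply (\ref{torus.thm}) to the group $H^\circ$, the ideal of $x\in Y$ and the irreducible summands of $V|_{H^\circ}$. It shows that the depth of $R(V)$ at $z$ is at least
$$
\dim X-\dim T'-\dim G/H-\dim H/T'=\dim X\git G.\qed
$$
\end{say}

\subsection*{Tori that destabilize a point}{\ }

The geometric content of (\ref{weyl.prop}) is the next lemma. Convexity of the set of destabilizing directions is also basic to \cite{VdB91}; here we use it through the convexity of the norm \cite{KN}.

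\begin{lem}\label{top.lem}
Let $X$ be an affine $G$-scheme of finite type and $Z\subset X$ a closed, $G$-stable subset. Let $x\in X(\CC)$ be a point such that $\overline{Gx}$ meets $Z$. Set
$$
Z_x:=\bigl\{gT\in G/T:\ \overline{Tg^{-1}x}\mbox{ meets }Z\bigr\}.
$$
Then $H^*\bigl((G/T)\setminus Z_x,\CC\bigr)^{\sgn}=0$.
\end{lem}

Proof. Choose an equivariant map $y\mapsto(y_1,y_2)$ from $X$ to a sum of two $G$-modules, such that $y\mapsto y_1$ is a closed embedding and $Z=(y_2=0)$. Let $G_c\subset G$ be a maximal compact subgroup that meets $T$ in a maximal torus, and set $\fs:=\sqrt{-1}\operatorname{Lie}G_c\supset\fa$. Fix $G_c$-invariant inner products on $\fs$ and on the two modules.

Say that $\eta\in\fs$ {\it destabilizes} $y$ if the eigenvalues of $\eta$ that occur in $y_1$ are $\geq0$, and those that occur in $y_2$ are $\geq1$. By the Hilbert--Mumford criterion \cite[1.4]{Kem}, the closure of an orbit of a reductive group meets $Z$ iff the point has a limit in $Z$ along a one parameter subgroup. So $Z_x$ is nonempty, and $gT\in Z_x$ iff some $\xi\in\fa$ destabilizes $g^{-1}x$. Only finitely many sets of weights occur, hence $\xi$ can always be chosen in a fixed closed ball $\BB\subset\fs$ around $0$. Let $\Gamma\subset\BB$ be the set of elements that destabilize $x$.

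(\ref{top.lem}.1) {\it If $\Gamma\neq\emptyset$, then it is compact and has the sheaf cohomology of a point.}

To see this, for $t>0$ set
$$
\Gamma_t:=\bigl\{\eta\in\BB:\ |e^{-t\eta}x_1|\leq|x_1|,\quad e^{t}|e^{-t\eta}x_2|\leq|x_2|\bigr\}.
$$
The squares of the two left hand sides are positive combinations of exponentials, hence convex in $t$. So the compact sets $\Gamma_t$ decrease with $t$, and their intersection is $\Gamma$. For the same reason, the functions $gG_c\mapsto|g^{-1}x_j|^2$ are geodesically convex on the nonpositively curved space $G/G_c$. The map $\eta\mapsto e^{t\eta}G_c$ identifies $\Gamma_t$ with the intersection of a ball and two sublevel sets of these functions. So each $\Gamma_t$ is contractible, and (\ref{top.lem}.1) follows from the continuity of cohomology.

For $\xi\in\fa$, let $P(\xi)$ be the parabolic subgroup whose roots are those $\geq0$ on $\xi$. Define
$$
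\phi:G/T\times(\fa\cap\BB)\to\BB,\qquad
\phi(gT,\xi):=\Ad(k)\xi\quad\mbox{if $g\in kP(\xi)$, $k\in G_c$.}
$$
Over each closed Weyl chamber the first argument enters only through a projection $G/T\to G/B=G_c/(G_c\cap T)$, so $\phi$ is continuous. It is invariant under the diagonal action of $W$. Moreover, $\phi(gT,\xi)$ destabilizes $x$ iff $\xi$ destabilizes $g^{-1}x$. Thus $\Gamma\neq\emptyset$, and the first projections
$$
\phi^{-1}(\BB)\to G/T\quad\mbox{and}\quad\phi^{-1}(\Gamma)\to Z_x
$$
are proper surjections with convex fibers. They induce isomorphisms on $H^*_c$.

The fiber of $\phi$ over $\Ad(k)\xi$ is $W\times_{W_\xi}\bigl(kP(\xi)/T\bigr)$, where $W_\xi$ is the stabilizer of $\xi$. The cohomology of $P(\xi)/T$ is the coinvariant algebra of $W_\xi$, which contains the sign character only in its top degree. By Poincar\'e duality, the sign part of $H^*_c$ of the fiber is therefore one dimensional and lies in degree $2\nu$. Similarly, $H^{2\nu}_c(G/T)$ is spanned by an anti-invariant class $\tau$. For any Borel subgroup $T\subset B\subset P(\xi)$, this is a nonzero multiple of the Thom class of the affine space bundle $G/T\to G/B$. So its restriction to $kP(\xi)/T$ is nonzero.

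Thus the pull-back of $\tau$ defines a map $\CC_{\BB}[-2\nu]\to(R\phi_!\CC)^{\sgn}$ that is an isomorphism on stalks. We get a commutative diagram
$$
\begin{array}{ccc}
H^j(\BB)&\cong&H^{j+2\nu}_c(G/T)^{\sgn}\\
\downarrow&&\downarrow\\
H^j(\Gamma)&\cong&H^{j+2\nu}_c(Z_x)^{\sgn}.
\end{array}
$$
By (\ref{top.lem}.1) the vertical arrows are isomorphisms, so $H^*_c\bigl((G/T)\setminus Z_x\bigr)^{\sgn}=0$. Since $W$ preserves the orientation, Poincar\'e duality completes the proof. \qed

\begin{say}[Proof of Proposition \ref{weyl.prop}]\label{weyl.pf}{\ }

Set $X:=\spec R$. On $G\times X$ there are two commuting $G$-actions: the diagonal one, and right translation on the first factor. The functions $\tilde f_a(g,x):=f_a(g^{-1}x)$ are invariant under the diagonal action and under right translation by $T$. Using right translation, form
$$
A:=C^\bullet\bigl(\check C(\tilde f)\bigr)\quad\mbox{and}\quad
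{\rm DR}:=C^\bullet\bigl(\OO(G)\bigr),
$$
where the \v Cech complex is taken over $\OO(G\times X)$. Then ${\rm DR}$ is the algebraic de Rham complex of the affine variety $G/T$, and $A$ is a bounded complex of flat $R$-modules with $R$-linear differential. Let $h$ be a finite set of generators of $I^G$. The augmentations give $G\times W$-equivariant maps
$$
A\stackrel{\alpha}{\longleftarrow}A\otimes_R\check C(h)
\stackrel{\beta}{\longrightarrow}{\rm DR}\otimes_{\CC}\check C(h).
\eqno{(\ref{weyl.pf}.1)}
$$
We claim that they are quasi-isomorphisms on the sign parts. By (\ref{method}.1), this can be checked at a geometric point $x$. The algebraic closure of a residue field of $R$ is abstractly isomorphic to $\CC$, so after a base change we may assume that $x\in X(\CC)$. Let $Z$ be the zero set of $I$. The common zero set of the $\tilde f_a(\cdot,x)$ on $G/T$ is $Z_x$.

If $I^G$ does not vanish at $x$, then $Z_x=\emptyset$ and the fibers of all three complexes are exact. If $I^G$ vanishes at $x$, then $\overline{Gx}$ meets $Z$ and the fiber of $\check C(h)$ is $\CC$. In this case the fiber of $\alpha$ is an isomorphism, and the cone of the fiber of $\beta$ is the \v Cech--de Rham complex of $(G/T)\setminus Z_x$. The latter computes singular cohomology \cite{Gro}, so its sign part is exact by (\ref{top.lem}). This proves the claim.

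Now tensor (\ref{weyl.pf}.1) with $M$ and take invariants under the diagonal action. The isomorphism $(\OO(G)\otimes M)^G\cong M$ turns right translation into the given action, and $\tilde f_a$ into $f_a$. So the complex on the left becomes $C^\bullet\bigl(\check C(f)\otimes M\bigr)$. The cohomology of ${\rm DR}^{\sgn}$ is the trivial $G$-module $\CC$ in degree $2\nu$. So the sign part of the complex on the right has cohomology $H^i_{I^G}(M^G)$ in degree $i+2\nu$. \qed
\end{say}

\subsection*{The Ext groups in (\ref{main.pf}.2)}{\ }

We keep the assumptions of (\ref{main.thm}), fix $\xi$, and set $u:=\dim\fu\leq\nu$.

\begin{say}[Regular sequences of quadrics]\label{quadrics}
For $e\in\fu$, let $q_e\in U_+\otimes U_-^*$ be the component of $e$ that maps $U_-$ to $U_+$. We view it as a quadric in $\sym(U_+\oplus U_-^*)$, that is, as the function $(\psi,y)\mapsto\langle\psi,ey\rangle$ on $U_+^*\oplus U_-$. No nonzero $e\in\fu$ preserves $U_-$, so $e\mapsto q_e$ is injective.

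Let $U^0$ be the sum of the distinct irreducible summands of $U$. We can write $U=(U^0)^{\oplus2u}\oplus U^1$, where $U^1$ contains each irreducible summand $U'$ at least $\dim U'$ times. By injectivity, there are $u$ points $p_k\in(U^0_+)^*\oplus U^0_-$ such that the linear forms $e\mapsto q_e(p_k)$ are a basis of $\fu^*$. Place $p_k$ in the $k$th copy of $U^0$. On the subspace $\{\sum t_kp_k\}$, the $q_e$ restrict to the span of $t_1^2,\dots,t_u^2$. Hence the $q_e$, for $e$ in a basis of $\fu$, form a regular sequence. The same argument applies to the quadrics in $\sym(U_+^*\oplus U_-)$ given by $\fu^-$.

Let $q'_e$ be the part of $q_e$ that involves the first $u$ copies of $U^0$, and $q''_e$ the part that involves the next $u$ copies. As above, each of these families is a regular sequence, and their variables are disjoint. Set
$$
Q_\xi:=\sym(U_+\oplus U_-^*)\big/\bigl(q'_e,q''_e:\ e\in\fu\bigr).
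$$
This ring has $\sym\bigl(U^1_+\oplus(U^1_-)^*\bigr)$ as a tensor factor. By the Cauchy formula, $\sym(E^{\oplus n})$ contains every Schur functor of $E$ if $n\geq\dim E$. So every irreducible $L$-module in the tensor algebra of $U_+\oplus U_-^*$ occurs in $Q_\xi$.

To match the grading of $R$, we give $U_+$ degree $1$, $U_-^*$ degree $-1$ and $\det U_-$ degree $\dim U_-$.
\end{say}

\begin{lem}\label{ext.lem}
Let $D$ be the nonzero local cohomology module of $R$ with respect to the ideal $(U_-)$. Then, as graded $W_L$-modules,
$$
\ext^q_{\fg,T}(V,D)\cong
\Hom_L\bigl(V\otimes\det\fu\otimes\det U_-,\,Q_\xi\bigr)\otimes H^{q-u}(L/T),
$$
where $W_L$ acts only on the second factor.
\end{lem}

Proof. Let $x_a$ be a basis of $U_+$ and $y_b$ a basis of $U_-$. Then $D$ is the free $\CC[x,\partial_y]$-module generated by the class of $1/\prod y_b$. It is a $(\fg,L)$-module, and
$$
D\cong\sym(U_+\oplus U_-^*)\otimes\det U_-^*\quad\mbox{as an $L$-module.}
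$$
Since $\xi>0$ on $U_+$ and $\xi\geq0$ on $U_-^*$, the part of $D$ of given weight and given degree is finite dimensional. We first show that
$$
H^a(\fu,D)=0\ \mbox{ for $a<u$}\quad\mbox{and}\quad H^a(\fu^-,D)=0\ \mbox{ for $a>0$.}
\eqno{(\ref{ext.lem}.1)}
$$
By the {\it order} of a monomial we mean the number of its factors $x_a,\partial_{y_b}$. The operators of type $x\partial_x$ and $y\partial_y$ preserve the order. Up to these, $e\in\fu$ acts by an operator of type $x\partial_y$, namely by multiplication with $q_e$. Likewise, $e\in\fu^-$ acts by an operator of type $y\partial_x$, which is, up to sign, the transpose of multiplication with the corresponding quadric on $\sym(U_+^*\oplus U_-)$.

Both Chevalley--Eilenberg complexes are direct sums of finite dimensional ones. Filter them by the order, shifted by $\mp2a$ in cohomological degree $a$. For $\fu$, the associated graded complex is the cohomological Koszul complex of the $q_e$. For $\fu^-$, it is the graded dual of a homological Koszul complex. So (\ref{ext.lem}.1) follows from (\ref{quadrics}).

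Set $E:=V^*\otimes D$ and $\fp:=\fl+\fu$. The spectral sequence of the subalgebra $\fp$ \cite{HS} reads
$$
H^a\bigl(\fu,\wedge^b(\fg/\fp)^*\otimes E\bigr)^L\Rightarrow H^{a+b}(\fg,L;E).
$$
As $\fu$ acts nilpotently on the finite dimensional factors, (\ref{ext.lem}.1) shows that $H^q(\fg,L;E)=0$ for $q<u$. In the corresponding spectral sequence for $\fl+\fu^-$, only $a=0$ and $b\leq u$ contribute. So $H^q(\fg,L;E)=0$ for $q>u$ as well.

The remaining group is thus determined, in each degree, by the Euler characteristic of $\Hom_L\bigl(\wedge^\bullet(\fu\oplus\fu^-),E\bigr)$. Since $\fu^-\cong\fu^*$, in the representation ring of $L$ we have
$$
\textstyle\sum_q(-1)^q\wedge^q(\fu\oplus\fu^-)^*=
(-1)^u\det\fu^*\cdot\sum_j(-1)^j\wedge^j(\fu\oplus\fu).
$$
By the Koszul resolution, the product of the last sum with $\sym(U_+\oplus U_-^*)$ is $Q_\xi$. Therefore, as graded vector spaces,
$$
H^u(\fg,L;E)\cong\Hom_L\bigl(V\otimes\det\fu\otimes\det U_-,\,Q_\xi\bigr).
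$$
Finally, the reductive subalgebra $\fl$ gives a $W_L$-equivariant spectral sequence
$$
H^a(\fg,L;E)\otimes H^b(L/T)\Rightarrow H^{a+b}(\fg,T;E).
$$
Only the column $a=u$ is nonzero, which proves the lemma. \qed

\subsection*{Torus actions on klt pairs}{\ }

It remains to prove (\ref{klt.thm}) for tori, where no stability is needed. We combine the direct summand argument of \cite{Bou} with the comparison of two line bundles on resolutions used in \cite[5.22]{KM} and \cite{Kol}.

\begin{lem}\label{klt.torus.lem}
Let a torus $T$ act on a normal variety $X=\spec R$. Assume that there are $m>0$, a nonzero $s\in R_{-m\mu}$ and a klt pair $(X,\Delta)$ such that $\frac1m\ddiv s\leq\Delta$. Then $H^i_z(R_\mu)=0$ for every closed point $z\in X\git T$ and every $i<\dim X\git T$.
\end{lem}

Proof. We may assume that $Z:=X\git T$ has positive dimension and that there is a nonzero $g\in R_\mu$. Then $a:=g^ms$ is invariant. Let $p:Z'\to Z$ be a projective log resolution of $(Z,\ddiv a)$ such that $p^{-1}(z)$ is a divisor. Set $\Theta:=\frac1m\ddiv(p^*a)$ and ${\mathcal F}:=\OO_{Z'}(\lfloor\Theta\rfloor)$. The divisor $-\lfloor\Theta\rfloor$ is ${\mathbb Q}$-linearly equivalent to $\Theta-\lfloor\Theta\rfloor$, which has simple normal crossings and coefficients in $[0,1)$. In this situation, the dual form of Kawamata--Viehweg vanishing \cite[Cor.20]{Kol} states that
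$$
H^i_{p^{-1}(z)}(Z',{\mathcal F})=0\quad\mbox{for $i<\dim Z$.}
\eqno{(\ref{klt.torus.lem}.1)}
$$
For $g'\in R_\mu$, the quotient $g'/g=g'g^{m-1}s/a$ is a rational function on $Z$, and $(g'/g)^ma$ is regular. So division by $g$ maps $R_\mu$ to $H^0(Z',{\mathcal F})$.

Let $\pi:X'\to X$ be a log resolution of $(X,\Delta)$ that admits a morphism $r:X'\to Z'$ over $Z$. Set
$$
B:=\bigl\lceil K_{X'}-\pi^*\bigl(K_X+\Delta-\tfrac1m\ddiv s\bigr)\bigr\rceil.
$$
The pair $\bigl(X,\Delta-\frac1m\ddiv s\bigr)$ is klt, so $B$ is effective and exceptional, and ${\bf R}\pi_*\OO_{X'}(B)=\OO_X$ by Kawamata--Viehweg vanishing. Since $(X,\Delta)$ is klt, we also have $B\geq\lfloor\frac1m\ddiv\pi^*s\rfloor$. Thus multiplication by $g$ maps $r^*{\mathcal F}$ to $\OO_{X'}(B)$. In the derived category of $R^T$-modules, the composite
$$
R_\mu\to{\bf R}\Gamma(Z',{\mathcal F})\to{\bf R}\Gamma\bigl(X',\OO_{X'}(B)\bigr)=R\to R_\mu
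$$
is the identity. Hence $H^i_z(R_\mu)$ injects into the group in (\ref{klt.torus.lem}.1). \qed

\end{document}
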